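\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\capa}{Cap}
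\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Rigidity in Steiner's inequality in every codimension
\footnote{{\bf 2020 Mathematics Subject Classification}: 49Q20, 26B30, 28A75.
\hfill \break {\it Keywords\,}: Steiner symmetrization, rigidity, function of
bounded variation, quasi semicontinuity, P\'olya--Szeg\H{o} inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize rigidity in the perimeter inequality for Steiner
symmetrization, that is, the situation where the only extremal sets are
translates of the symmetral. In contrast with earlier characterizations, the
codimension is arbitrary, and the measure of the sections can be any nonnegative
$\BV$ function. We also describe all extremal sets, and characterize rigidity in
the P\'olya--Szeg\H{o} inequality for Steiner rearrangement. The main criterion
comes from a minimax argument in which variation measures are tested with quasi
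semicontinuous weights.
\end{abstract}

\section{Introduction}

Steiner's inequality states that the perimeter of a set does not increase when
its $k$-dimensional sections are replaced by centered balls of the same measure.
To be precise, let $m,k\in\N$, let $\Om\subset\R^m$ be open, and let
$v\colon\Om\to[0,\infty)$ be a Borel function in $\BV_{\loc}(\Om)$ that is not
almost everywhere zero. Denoting by $\omega_k$ the measure of the unit ball of
$\R^k$, put
\[
r:=(v/\omega_k)^{1/k},\qquad F:=\{(x,y)\in\Om\times\R^k:\,|y|<r(x)\}.
\]
Call a measurable set $E\subset\Om\times\R^k$ a \emph{competitor} if its
sections $E_x:=\{y:\,(x,y)\in E\}$ have measure $v(x)$ for almost every $x$, and
$P(E,W\times\R^k)<\infty$ for all open $W\Subset\Om$. Then $F$ is a competitor,
and every competitor satisfies
\begin{equation}\label{eq:Steiner}
P(F,A\times\R^k)\le P(E,A\times\R^k)\quad\textrm{for all Borel sets }A\subset\Om.
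\end{equation}
We say that $E$ is \emph{extremal} if equality holds for all $A$. In the
classical case, where $\Om=\R^m$ and $F$ has finite volume and perimeter, this
just means that $P(E)=P(F)$. \emph{Rigidity} holds if every extremal set agrees
up to a null set with $F+(0,y_0)$ for some $y_0\in\R^k$. The rigidity problem
asks for which $v$ this happens.

Sufficient conditions were found by Chleb\'ik, Cianchi and Fusco \cite{CCF} for
$k=1$, and by Barchiesi, Cagnetti and Fusco \cite{BCF} for general $k$. There
are two obstructions: a part of $F$ can be moved freely if it is separated from
the rest by vanishing sections, and it can slide some distance along vertical
parts of the boundary. Let
\[
\Pi:=\{v>0\},\qquad U:=\{v^{\wedge}>0\},
\]
where $v^\wedge$ is the lower approximate limit; the notation is collected in
Section \ref{sec:prelim}. By a \emph{cut} we mean a set of the form
$U\cap\partial^*G$, where $G\subset\Pi$ is measurable and both $G$ and
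$\Pi\setminus G$ have positive measure. We write $\Ha$ for the
$(m-1)$-dimensional Hausdorff measure. In this language, Cagnetti, Colombo, De
Philippis and Maggi proved the following.

\begin{proposition}[{\cite[Theorem 1.11]{CCDM}}]\label{prop:CCDM}
Let $k=1$ and $\Om=\R^m$, and let $F$ have finite volume and perimeter. Suppose
that $D^cv$ is concentrated on a Borel set $K$ such that
$\Ha(\Sigma\setminus(J_v\cup K))>0$ for every cut $\Sigma$. Then rigidity holds.
\end{proposition}

This condition is not necessary, and characterizations have been available only
in special cases. For $k=1$, they are given in \cite{CCDM} when $m=1$, and when
$D^cv=0$ and $J_v\cap U$ is locally $\Ha$-finite. Again for $k=1$, Perugini
\cite{P2} allows any singular part, but assumes that $U$ is an open connected
set up to an $\Ha$-null set. Domazakis \cite{Dom} settles the case $m=1$ for all
$k$, and records the case of general codimension as an open problem.

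In this paper we solve the problem for all $m$, $k$ and $v$. The vertical
boundary of $F$ enters through the singular variation of the radius on $U$,
\begin{equation}\label{eq:sigma}
\sigma:=(r^{\vee}-r^{\wedge})\,\Ha\res(J_v\cap U)
+\frac{1}{k\omega_k(r^{\wedge})^{k-1}}\,|D^cv|\res U.
\end{equation}
For $k=1$ this is simply $\frac12|D^sv|\res U$. We also assign a cost to
segments. Given $x,x'\in\Pi$ with $[x,x']\subset\Om$, let
$r_{x,x'}(t):=r(x+t(x'-x))$. If this function is in $\BV((0,1))$ and has
positive essential infimum, let
\begin{equation}\label{eq:cost}
c(x,x'):=|D^sr_{x,x'}|((0,1)).
\end{equation}
For all other pairs in $\Pi\times\Pi$, let $c(x,x'):=\infty$.

\begin{theorem}\label{thm:main intro}
The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item Rigidity holds in \eqref{eq:Steiner}.
\item There is a Borel function $\varphi\colon U\to[0,\infty]$ such that
\[
\int_U\varphi\,d\sigma<\infty\qquad\textrm{and}\qquad
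\int_{\Sigma}\varphi\,d\Ha=\infty\quad\textrm{for every cut }\Sigma.
\]
\item For all sets $A,B\subset\Pi$ of positive measure and every $\eps>0$,
there is $N\in\N$ such that the chains
$(x_0,\ldots,x_N)\in A\times\Pi^{N-1}\times B$ with
$\sum_{i=1}^Nc(x_{i-1},x_i)<\eps$ form a set of positive Lebesgue measure.
\end{enumerate}
\end{theorem}

Condition (b) says that the family of all cuts has zero $1$-modulus in the sense
of Fuglede \cite{Fug}, with $\sigma$ as the reference measure. Proposition
\ref{prop:CCDM} corresponds to a weight taking only the values $0$ and $\infty$.
Condition (c) is modeled on the \emph{singular vertical distance} of \cite{P2},
and extends the criterion given there to all $v$ and $k$.

On the way we determine all extremal sets in terms of the centers of their
sections (Theorem \ref{thm:extremals}); for $k=1$ such a description is given in
\cite[Theorem 1.9]{CCDM}. As an application we characterize rigidity in the
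P\'olya--Szeg\H{o} inequality for Steiner rearrangement (Corollary
\ref{cor:PS}), for which sufficient conditions are known from \cite{CF,Cap}.
Example \ref{ex:codimension} shows that the problem in higher codimension does
not reduce to the case $k=1$ with the same $v$: rigidity can hold for $k=1$ and
fail for every $k\ge2$.

A basic difficulty is that $U$ need not be equivalent to an open set. For
instance, $v$ can be the characteristic function of a square from which a dense
family of discs with a small sum of radii has been removed. The centers of an
extremal set are constrained only on $U$, and there may be no nonzero continuous
function that vanishes outside $U$. We resolve this with the idea behind Lahti's
proof of the sharp Leibniz rule \cite{L-Leib}, which is to test variation
measures with \emph{quasi semicontinuous} functions. There are enough such
functions supported in $U$ to serve as the dual variable in a minimax argument,
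and the weight in (b) is a sum of them. As in \cite{L-Leib}, we handle functions
that fail to be $\BV$ near a zero set by means of an exhaustion by superlevel
sets and Federer's characterization of finite perimeter. The use of convex
duality to study modulus is known from \cite{ADS} and
\cite[Section 3.3]{AILP}, and moduli of families of perimeter measures appear in
\cite{JL}.

\section{Preliminaries}\label{sec:prelim}

Here we fix notation and state the known results that we use. Our general
reference is \cite{AFP}.

The Lebesgue measure of a set is denoted by $|A|$ in any dimension, and $\Le$ is
the Lebesgue measure on $\R^m$. Integration with respect to $\Ha^{k-1}$ on the
unit sphere $S^{k-1}$, whose total mass is $k\omega_k$, is denoted by $d\omega$.
The projection $\Om\times\R^k\to\Om$ is denoted by $\pi$. A relation between
measures holds \emph{on} a Borel set if it holds for their restrictions to that
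set. We use the convention $0\cdot\infty=0$.

The measure-theoretic boundary $\partial^*G$ consists of the points where $G$
has neither density $0$ nor density $1$. The approximate limits of a function
$u$ are the Borel functions
\[
u^{\wedge}(x):=\sup\{t:\,\{u<t\}\textrm{ has density $0$ at }x\},
\qquad u^{\vee}:=-(-u)^{\wedge}.
\]
By Federer's characterization \cite[4.5.11]{Fed}, a measurable set
$G\subset\R^m$ has finite perimeter in an open set $W$ if and only if
$\Ha(W\cap\partial^*G)<\infty$, and then $P(G,\cdot)=\Ha\res\partial^*G$ on $W$.
The coarea formula for $u\in\BV_{\loc}(\Om)$ and Borel sets $A\subset\Om$ reads
\begin{equation}\label{eq:coarea}
|Du|(A)=\int_{-\infty}^{\infty}\Ha(A\cap\partial^*\{u>t\})\,dt.
\end{equation}

For $u\in\BV_{\loc}(\Om;\R^d)$ we write $Du=\nabla u\,\Le+D^cu+D^ju$, as well as
$D^su:=D^cu+D^ju$ and $\widetilde Du:=\nabla u\,\Le+D^cu$. The density
$\nabla u$ is almost everywhere (a.e.) the approximate differential of $u$. We
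denote the approximate limit by $\widetilde u$, the jump set by $J_u$, its
normal by $\nu_u$, and the traces by $u^{\pm}$. If $\Phi\in C^1(\R^d)$ has
bounded gradient, then by \cite[Theorem 3.96]{AFP},
\begin{equation}\label{eq:chain rule}
D(\Phi\circ u)=\nabla\Phi(\widetilde u)\,\widetilde Du
+(\Phi(u^+)-\Phi(u^-))\,\nu_u\,\Ha\res J_u.
\end{equation}
For $d=1$ the same holds for Lipschitz $\Phi$, and $\widetilde Du$ vanishes on
every level set of $\widetilde u$; see
\cite[Theorem 3.99, Proposition 3.92]{AFP}.

\begin{theorem}[{\cite{Alb}}]\label{thm:rank one}
If $u\in\BV_{\loc}(\Om;\R^d)$, then the matrix $dD^su/d|D^su|$ has rank one
$|D^su|$-a.e.
\end{theorem}

Let $u\in\BV_{\loc}(\Om)$, let $\xi$ be a unit vector, and put
$D_\xi u:=Du\cdot\xi$. For a.e.\ line $\ell$ parallel to $\xi$, the restriction
$u_\ell$ is in $\BV_{\loc}(\ell\cap\Om)$, and at every point of $\ell\cap\Om$
the smaller of its one-sided limits equals $u^\wedge$. The measures $|D_\xi u|$
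and $|D^s_\xi u|$ are obtained by integrating $|Du_\ell|$ and $|D^su_\ell|$ over
these lines. See \cite[Theorems 3.103, 3.107, 3.108]{AFP}. Consequently, for
$0\le\zeta\in C_c(\Om)$ and small $t>0$,
\begin{equation}\label{eq:difference quotient}
\frac1t\int\zeta(x)|u(x+t\xi)-u(x)|\,dx
\le\int\Big(\frac1t\int_0^t\zeta(x-s\xi)\,ds\Big)\,d|D_\xi u|(x),
\end{equation}
and both sides tend to $\int\zeta\,d|D_\xi u|$ as $t\to0$. Conversely, let
$u\in L^1_{\loc}(\Om)$ and let $\mu$ be a Radon measure on $\Om$. If for a dense
set of unit vectors $\xi$ and all $0\le\zeta\in C_c(\Om)$ we have
\begin{equation}\label{eq:BV criterion}
\liminf_{t\to0^+}\frac1t\int\zeta(x)|u(x+t\xi)-u(x)|\,dx\le\int\zeta\,d\mu,
\end{equation}
then $|D_\xi u|\le\mu$ for these $\xi$, and so $u\in\BV_{\loc}(\Om)$ with
$|Du|\le\mu$.

Let $\capa_1$ be the Sobolev $1$-capacity on $\R^m$. A set $V$ is
\emph{quasiopen} if there are open sets $O$ with $\capa_1(O)$ arbitrarily small
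such that $V\cup O$ is open. A function is \emph{quasi lower semicontinuous} on
an open set $W$ if there are open sets $O$ with $\capa_1(O)$ arbitrarily small
such that its restriction to $W\setminus O$ is finite and lower semicontinuous.
Such functions are closed under addition, and their strict superlevel sets are
quasiopen.

\begin{proposition}[{\cite[Theorem 2.5]{CDLP}; see also \cite[Section 2]{L-Leib}}]
\label{prop:quasi lsc}
If $W$ is open and $u\in\BV(W)$, then $u^\wedge$ is quasi lower semicontinuous
on $W$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 4.5]{L-LSC}}]\label{thm:lsc}
If $u_i,u\in\BV(\R^m)$ and $u_i\to u$ in $L^1(\R^m)$, then
$|Du|(V)\le\liminf_{i\to\infty}|Du_i|(V)$ for every quasiopen set $V$.
\end{theorem}

The radius $r$ need not be locally $\BV$. However, for $\delta>0$ the functions
\[
\rho_\delta:=(r-\delta)_+,\qquad\eta_\delta:=\min\{1,\rho_\delta/\delta\}
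\]
are Lipschitz functions of $v$, and so they are in $\BV_{\loc}(\Om)$. By the
chain rule and \eqref{eq:coarea},
\begin{equation}\label{eq:rho and eta}
|D^s\rho_\delta|=\sigma\ \textrm{ on }\{r^\wedge>\delta\},\qquad
|D\eta_\delta|=0\ \textrm{ on }\{r^\wedge>2\delta\}.
\end{equation}

\emph{The symbols $\Om$, $v$, $r$, $F$, $\Pi$, $U$ and $\sigma$ keep the meaning
given to them in the introduction.}

\section{Quasi semicontinuous weights}\label{sec:weights}

In this section we show that condition (b) fails exactly when there is a
nonconstant function whose variation on $U$ is dominated by $\sigma$.

Fix a strictly decreasing sequence $\delta_j\to0$ such that the sets
$\{r>\delta_j\}$ have locally finite perimeter in $\Om$. Fix also open sets of
finite perimeter $\Om_1\Subset\Om_2\Subset\ldots$ with union $\Om$, and let
\[
A_j:=\Om_j\cap\{r>\delta_j\},\qquad U_j:=\Om_j\cap\{r^\wedge>\delta_j\}.
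\]
The sets $A_j$ are bounded, have finite perimeter in $\R^m$, and increase to
$\Pi$. The Borel sets $U_j$ are quasiopen by Proposition \ref{prop:quasi lsc},
increase to $U$, and satisfy $\sigma(U_j)<\infty$. The set $A_j$ has density $1$
at every point of $U_j$, and all of its points of density $1$ lie in $U_{j+1}$.
Hence for every measurable set $G$,
\begin{equation}\label{eq:boundary inclusion}
\partial^*(G\cap A_j)\subset\partial^*A_j\cup(U_{j+1}\cap\partial^*G).
\end{equation}

\begin{definition}
Let $\cB$ be the space of bounded measurable functions $f$ on $\Pi$, extended by
zero to $\R^m$, such that $f\chi_{A_j}\in\BV(\R^m)$ for every $j$. For $f\in\cB$
and Borel sets $A\subset U$, let
\[
V_f(A):=\int_{-\infty}^{\infty}\Ha(A\cap\partial^*\{f>t\})\,dt.
\]
We call $f\in\cB$ a \emph{shift} if $V_f\le\sigma$. A shift is \emph{constant}
if it is a.e.\ constant on $\Pi$.
\end{definition}

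If $g\in\BV_{\loc}(\Om)$ agrees with $f$ a.e.\ on $A_j$, then the superlevel
sets of $f$ and $g$ have the same measure-theoretic boundaries in $U_j$. Thus by
\eqref{eq:coarea},
\begin{equation}\label{eq:locality}
V_f=|Dg|\quad\textrm{on }U_j.
\end{equation}
Choosing $g=f\chi_{A_j}$, we see that $V_f$ is a well-defined Borel measure,
finite on each $U_j$, and convex in $f$.

\begin{lemma}\label{lem:class B}
\begin{enumerate}[{\rm(i)}]
\item If $f\in\cB$ and $0\le f\le1$, then
$|D(f\chi_{A_j})|(\R^m)\le P(A_j)+V_f(U_{j+1})$.
\item If $G\subset\Pi$ is measurable and $\Ha(U_j\cap\partial^*G)<\infty$ for
all $j$, then $\chi_G\in\cB$ and $V_{\chi_G}=\Ha\res(U\cap\partial^*G)$.
\item Let $f$ be bounded and measurable on $\Pi$. If for every $\delta>0$ we
have $\eta_\delta f\in\BV_{\loc}(\Om)$ and $|D(\eta_\delta f)|\le\sigma$ on
$\{r^\wedge>2\delta\}$, then $f$ is a shift.
\end{enumerate}
\end{lemma}
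\begin{proof}
For (i), apply \eqref{eq:boundary inclusion} to $G=\{f>t\}$, $0<t<1$, and use
\eqref{eq:coarea}. Claim (ii) follows from \eqref{eq:boundary inclusion} and
Federer's characterization. For (iii), take $\delta=\delta_j/2$. Then
$\eta_\delta f=f$ on $A_j$, and so $f\chi_{A_j}=(\eta_\delta f)\chi_{A_j}$ is a
product of bounded $\BV_{\loc}(\Om)$ functions and has compact support in $\Om$.
Thus $f\in\cB$, and $V_f\le\sigma$ on $U_j$ by \eqref{eq:locality}.
\end{proof}

Let $\cT$ be the convex cone of bounded, nonnegative, quasi lower semicontinuous
Borel functions on $\R^m$ that vanish outside some $U_j$. Since $U_j$ is
quasiopen, $\cT$ contains $\zeta\chi_{U_j}$ whenever $0\le\zeta\in C_c(\R^m)$.
Therefore $f\in\cB$ is a shift if and only if
\begin{equation}\label{eq:tests suffice}
\int_U\varphi\,dV_f\le\int_U\varphi\,d\sigma\quad\textrm{for all }\varphi\in\cT.
\end{equation}
The next lemma adapts the argument of \cite[Section 3]{L-Leib}.

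\begin{lemma}\label{lem:weighted lsc}
If $f_i,f\in\cB$ and $f_i\to f$ in $L^1_{\loc}(\R^m)$, then for all
$\varphi\in\cT$,
\[
\int_U\varphi\,dV_f\le\liminf_{i\to\infty}\int_U\varphi\,dV_{f_i}.
\]
\end{lemma}
\begin{proof}
Let $\varphi$ vanish outside $U_j$. For $t>0$, the set $\{\varphi>t\}$ is a
quasiopen subset of $U_j$. Applying Theorem \ref{thm:lsc} to
$f_i\chi_{A_j}\to f\chi_{A_j}$ and using \eqref{eq:locality}, we get
\[
V_f(\{\varphi>t\})\le\liminf_{i\to\infty}V_{f_i}(\{\varphi>t\}).
\]
Integrate in $t$ and use Fatou's lemma.
\end{proof}

We use the minimax theorem in the following form \cite[Theorem 2]{Fan}. Let $K$
be a nonempty compact convex subset of a Hausdorff topological vector space, and
let $T$ be a nonempty convex set. If $\Lambda\colon K\times T\to\R$ is concave
and upper semicontinuous in the first variable and convex in the second, then
$\inf_T\max_K\Lambda=\max_K\inf_T\Lambda$.

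\begin{proposition}\label{prop:duality}
Every shift is constant if and only if condition {\rm(b)} of Theorem
\ref{thm:main intro} holds.
\end{proposition}
\begin{proof}
Suppose that $\varphi$ is as in (b) and that $f$ is a nonconstant shift. The set
$\Pi$ has density $1$ at every point of $U$, and so
$U\cap\partial^*\{f>t\}=U\cap\partial^*(\Pi\cap\{f>t\})$ is a cut for all $t$ in
some open interval. This gives the contradiction
\[
\infty=\int_{-\infty}^{\infty}\int_{U\cap\partial^*\{f>t\}}\varphi\,d\Ha\,dt
=\int_U\varphi\,dV_f\le\int_U\varphi\,d\sigma<\infty.
\]

Conversely, suppose that every shift is constant. Let
\[
\varphi_0:=\sum_{j=1}^\infty\alpha_j\chi_{U_j},\qquad
\alpha_j:=\frac{2^{-j}}{1+\sigma(U_j)},
\]
so that $\int_U\varphi_0\,d\sigma\le1$. For $i\in\N$, consider the convex set
\[
K_i:=\Big\{f\in\cB:\,0\le f\le1,\ \int_U\varphi_0\,dV_f\le i\Big\}.
\]
It is compact in $L^1_{\loc}(\R^m)$. Indeed, Lemma \ref{lem:class B}(i) gives
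$|D(f\chi_{A_j})|(\R^m)\le P(A_j)+i/\alpha_{j+1}$ for all $f\in K_i$. By $\BV$
compactness and a diagonal argument, every sequence in $K_i$ has a subsequence
converging a.e.\ to a function in $\cB$. The limit belongs to $K_i$ by Lemma
\ref{lem:weighted lsc}, applied to the partial sums of $\varphi_0$.

Consider the countably many functions
\[
\frac{\chi_{B\cap\Pi}}{|B\cap\Pi|}-\frac{\chi_{B'\cap\Pi}}{|B'\cap\Pi|},
\]
where $B,B'$ are balls with rational centers and radii that meet $\Pi$ in
positive measure. List them in a sequence $(q_i)$ in which each one occurs
infinitely often, and define
\[
\Lambda_i(f,\varphi):=\int_\Pi fq_i\,dx+\int_U\varphi\,d\sigma-\int_U\varphi\,dV_f,
\qquad f\in K_i,\ \varphi\in\cT.
\]
This function is finite, affine in $\varphi$, concave in $f$, and upper
semicontinuous in $f$ by Lemma \ref{lem:weighted lsc}. If $f$ is not a shift,
then $\inf_{\varphi}\Lambda_i(f,\varphi)=-\infty$ by \eqref{eq:tests suffice},
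since $\cT$ is a cone. If $f$ is a shift, then it is constant, and
$\inf_{\varphi}\Lambda_i(f,\varphi)=\int_\Pi fq_i\,dx=0$. By the minimax theorem
there is thus $\varphi_i\in\cT$ such that $\Lambda_i(f,\varphi_i)<2^{-i}$ for
all $f\in K_i$. As $0\in K_i$, we obtain
\begin{equation}\label{eq:phi i}
\int_U\varphi_i\,d\sigma<2^{-i},\qquad
\int_U\varphi_i\,dV_f>\int_\Pi fq_i\,dx-2^{-i}\quad\textrm{for all }f\in K_i.
\end{equation}

Let $\varphi:=\sum_{i=0}^\infty\varphi_i$. Then $\int_U\varphi\,d\sigma\le2$.
Take a cut $\Sigma=U\cap\partial^*G$. To show that
$\int_\Sigma\varphi\,d\Ha=\infty$, we may assume that
$\int_\Sigma\varphi_0\,d\Ha<\infty$. Then Lemma \ref{lem:class B}(ii) shows that
$\chi_G\in K_i$ for all large $i$. By Lebesgue's density theorem there are
rational balls with $|B\cap G|>\frac34|B|$ and
$|B'\cap\Pi\setminus G|>\frac34|B'|$. Hence $\int_Gq_i\,dx>\frac12$ for
infinitely many $i$. By \eqref{eq:phi i} we have
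$\int_\Sigma\varphi_i\,d\Ha>\frac14$ for infinitely many $i$, and the claim
follows.
\end{proof}

\section{Extremal sets}

The goal of this section is the following description of the equality cases.

\begin{theorem}\label{thm:extremals}
A set $E\subset\Om\times\R^k$ is extremal if and only if, up to a null set,
\begin{equation}\label{eq:tube}
E=\{(x,y)\in\Pi\times\R^k:\,|y-b(x)|<r(x)\},
\end{equation}
where $b\colon\Pi\to\R^k$ is measurable and $\psi\circ b$ is a shift for every
bounded $1$-Lipschitz function $\psi\colon\R^k\to\R$.
\end{theorem}

We start with a lower bound for the perimeter. The argument is a known one;
compare \cite[Theorem 1.1]{CCF}, \cite[Theorem 1.1]{BCF}, and especially
\cite[Theorem 5.9]{P1}. Let $a:=k\omega_kr^{k-1}\chi_\Pi$ be the perimeter of
the section of $F$, and let
\[
\lambda_0:=|(Dv,a\Le)|=\sqrt{|\nabla v|^2+a^2}\,\Le+|D^cv|+|D^jv|.
\]
For a competitor $E$, write $D\chi_E=(\nu_x,\nu_y)|D\chi_E|$ and define
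\[
\lambda_E:=\pi_\#|D\chi_E|,\qquad n:=(\nu_x,|\nu_y|)\in S^m.
\]
Let $\overline n(x)$ be the mean of $n$ on the fiber over $x$, in the
disintegration of $|D\chi_E|$ with respect to $\lambda_E$. For
$\theta\in C^1_c(\R^k)$, let $u_\theta(x):=\int_{E_x}\theta\,dy$. Then
\begin{equation}\label{eq:pushforward}
\pi_\#(\theta(y)\,n\,|D\chi_E|)
=\Big(Du_\theta,\ \Big(\int\theta\,d|D\chi_{E_x}|\Big)\Le\Big).
\end{equation}
The first component is obtained by testing with products $\zeta(x)\theta(y)$,
and the second is the slicing formula $|D_y\chi_E|=\Le\otimes|D\chi_{E_x}|$, see
e.g.\ \cite[Section 2]{BCF}. Letting $\theta\nearrow1$, we get
\begin{equation}\label{eq:mean normal}
\overline n\,\lambda_E=(Dv,P(E_x)\Le).
\end{equation}

\begin{lemma}\label{lem:lower bound}
Every competitor satisfies $\lambda_E\ge\lambda_0$. Equality holds if and only
if $E_x$ is equivalent to a ball for a.e.\ $x\in\Pi$, and
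$n=\overline n\circ\pi$ holds $|D\chi_E|$-a.e.
\end{lemma}
\begin{proof}
By \eqref{eq:mean normal} and the isoperimetric inequality $P(E_x)\ge a(x)$, we
have $\lambda_E\ge|\overline n|\lambda_E\ge\lambda_0$. Since $|n|=1$, the first
inequality is an equality exactly when $n$ is essentially constant on
$\lambda_E$-a.e.\ fiber. The second is an equality exactly when $P(E_x)=a(x)$
a.e., that is, when the sections are balls.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $b\colon\Pi\to\R^d$ be such that $e\cdot b$ is a shift for every unit vector
$e$. Then for each $j$ there is a Borel map $h\colon U_j\to\R^d$, with $|h|\le1$
and $h=0$ Lebesgue-a.e., such that
$D(b\chi_{A_j})=h\otimes D^s\rho_{\delta_j}$ on $U_j$.
\end{lemma}
\begin{proof}
Put $\beta:=b\chi_{A_j}$ and $\rho:=\rho_{\delta_j}$. By \eqref{eq:locality} and
\eqref{eq:rho and eta}, $|D(e\cdot\beta)|\le|D^s\rho|$ on $U_j$. Thus on $U_j$
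the measure $D\beta$ is singular and has a density with respect to $|D^s\rho|$.
By Theorem \ref{thm:rank one} applied to $(\rho,\beta)$, the rows of this
density are multiples of $dD^s\rho/d|D^s\rho|$. This gives $h$. Using a
countable dense set of vectors $e$, we find that $|h|\le1$ holds $|D^s\rho|$-a.e.
Finally, set $h=0$ outside a Lebesgue null set which carries
$|D^s\rho|\res U_j$ and on which $|h|\le1$.
\end{proof}

For $\theta\in C^1_c(\R^k)$, define
$\Phi_\theta(s,z):=s^k\int_{B(0,1)}\theta(z+sy)\,dy$ on $\R\times\R^k$. This is
a $C^1$ function. For $s>0$ it is the integral of $\theta$ over $B(z,s)$, and
\begin{equation}\label{eq:gradient of Phi}
\partial_s\Phi_\theta=s^{k-1}\int_{S^{k-1}}\theta(z+s\omega)\,d\omega,\qquad
\nabla_z\Phi_\theta=s^{k-1}\int_{S^{k-1}}\theta(z+s\omega)\,\omega\,d\omega.
\end{equation}
The gradient is bounded, because the part of a sphere that lies in a fixed ball
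has bounded area, and $\Phi_\theta(-s,z)=(-1)^k\Phi_\theta(s,z)$. Note also that
$\nabla_z\Phi_\theta(0,\cdot)=0$.

\begin{proposition}\label{prop:sufficiency}
Let $b$ be as in Theorem \ref{thm:extremals}. Then the set $E$ in
\eqref{eq:tube} is a competitor, and $\lambda_E=\lambda_0$.
\end{proposition}
\begin{proof}
Fix an open set $W\Subset\Om$, and take $j$ so large that $W\Subset\Om_j$. Let
$b_j$ be the composition of $b$ with the nearest point projection onto
$\overline B(0,j)$. Put $\beta:=b_j\chi_{A_j}$, $\rho:=\rho_{\delta_j}$, and
\[
E^j:=\{(x,y)\in W\times\R^k:\,|y-\beta(x)|<\rho(x)\}.
\]
Then $\chi_{E^j}\to\chi_E$ pointwise in $W\times\R^k$. By lower semicontinuity
and Lemma \ref{lem:lower bound}, it is enough to show that
$P(E^j,W\times\R^k)\le\lambda_0(W)$.

Lemma \ref{lem:parallel} applies to $b_j$ and gives a map $h$. Let
$J:=W\cap J_{(\rho,\beta)}$, with normal $\nu$, and write
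$B^\pm:=B(\beta^\pm,\rho^\pm)$ at the points of $J$. We apply
\eqref{eq:chain rule} to the function
$x\mapsto\int_{E^j_x}\theta\,dy=\Phi_\theta(\rho,\beta)$. On $W\setminus U_j$ we
have $\rho^\wedge=0$. There the diffuse part vanishes, because
$\widetilde D\rho=0$ on $\{\widetilde\rho=0\}$ and
$\nabla_z\Phi_\theta(0,\cdot)=0$. On $U_j$ we have
$\widetilde D\beta=h\otimes\widetilde D\rho$. Hence in $W$,
\begin{align*}
D\Phi_\theta(\rho,\beta)
&=\Big(\widetilde\rho^{\,k-1}\int_{S^{k-1}}
\theta(\widetilde\beta+\widetilde\rho\omega)(1+h\cdot\omega)\,d\omega\Big)
\widetilde D\rho\res U_j\\
&\qquad+\Big(\int\theta\,(\chi_{B^+}-\chi_{B^-})\,dy\Big)\nu\,\Ha\res J.
\end{align*}
A distribution is determined by its values on products $\zeta(x)\theta(y)$, and
so this formula identifies $D_x\chi_{E^j}$. The derivative $D_y\chi_{E^j}$ is
given by the divergence theorem on each section. We conclude that
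$D\chi_{E^j}=\mu_1+\mu_2+\mu_3$, where $\mu_1$ and $\mu_2$ are the images, under
the map $(x,\omega)\mapsto(x,\widetilde\beta(x)+\widetilde\rho(x)\omega)$, of
the measures
\[
\rho^{k-1}(\nabla\rho,-\omega)\,dx\,d\omega\qquad\textrm{and}\qquad
\widetilde\rho^{\,k-1}(1+h\cdot\omega)\,(dD^c\rho,0)\,d\omega
\]
on $(W\cap U_j)\times S^{k-1}$, and
$\mu_3=(\chi_{B^+}-\chi_{B^-})(y)\,(\nu,0)\,d(\Ha\res J)\,dy$.

It remains to estimate the three masses. Since $\nabla\rho=\nabla v/a$ a.e.\ on
$U_j$ and $\rho\le r$,
\[
|\mu_1|(W\times\R^k)\le\int_W\sqrt{|\nabla v|^2+a^2}\,dx.
\]
Since $|h|\le1$, we have $\int_{S^{k-1}}|1+h\cdot\omega|\,d\omega=k\omega_k$.
Thus by \eqref{eq:sigma} and \eqref{eq:rho and eta},
\[
|\mu_2|(W\times\R^k)\le\int_{W\cap U_j}k\omega_k\widetilde\rho^{\,k-1}\,d|D^c\rho|
\le|D^cv|(W).
\]
Finally, at $\Ha$-a.e.\ point of $J$ one of the balls $B^\pm$ contains the
other. On $U_j$ this follows from $|\beta^+-\beta^-|\le|\rho^+-\rho^-|$, and
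outside $U_j$ one of the balls is empty. Therefore
$|B^+\triangle B^-|=\omega_k|(\rho^+)^k-(\rho^-)^k|\le v^\vee-v^\wedge$, and so
$|\mu_3|(W\times\R^k)\le|D^jv|(W)$. The three bounds add up to $\lambda_0(W)$.
\end{proof}

The choice $b=0$ gives $\lambda_F=\lambda_0$. In particular, a competitor is
extremal if and only if it satisfies the two conditions of Lemma
\ref{lem:lower bound}. For the converse of Proposition \ref{prop:sufficiency} we
need to quantify how far two balls are from being nested.

\begin{lemma}\label{lem:balls}
Let $\delta,M>0$ and $0<\tau<1$, and let $\psi\colon\R^k\to[-M,M]$ be
$1$-Lipschitz. There is $C=C(k,\delta,\tau,M)$ such that all balls $B=B(z,s)$
and $B'=B(z',s')$ with $s,s'\ge\delta$ satisfy
\[
|\psi(z)-\psi(z')|\le\tau^{-1}|s-s'|
+C\Big(|B\triangle B'|-\big||B|-|B'|\big|\Big).
\]
\end{lemma}
\begin{proof}
Assume that $s\le s'$, so that the expression in parentheses is
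$2|B\setminus B'|$. Let $d:=|z-z'|$. We can assume that $\tau d>s'-s$. Put
$\tau':=(1+\tau)/2$. If $\omega\in S^{k-1}$ satisfies
$\omega\cdot(z-z')\ge\tau'd$, and $(s-(\tau'-\tau)d)_+<t<s$, then
\[
|z+t\omega-z'|\ge t+\tau'd>s+\tau d>s'.
\]
Thus all these points $z+t\omega$ belong to $B\setminus B'$. In polar
coordinates we get $|B\setminus B'|\ge\gamma\min\{1,d\}$ with
$\gamma=\gamma(k,\delta,\tau)>0$. Since $|\psi(z)-\psi(z')|\le\min\{2M,d\}$, the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremals}]
One direction is Proposition \ref{prop:sufficiency}. For the other, let $E$ be
extremal. By Lemma \ref{lem:lower bound}, it has the form \eqref{eq:tube}, where
$b(x)$ is the barycenter of $E_x$, and $n=\overline n\circ\pi$. Let
$\psi\colon\R^k\to[-M,M]$ be $1$-Lipschitz, and put $f:=\psi\circ b$ and
$g:=\eta_\delta f$ for $\delta>0$.

First we show that
\begin{equation}\label{eq:first bound}
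g\in\BV_{\loc}(\Om)\quad\textrm{and}\quad|Dg|\le|D\rho_\delta|+M|D\eta_\delta|.
\end{equation}
Fix a unit vector $\xi\in\R^m$, write $x':=x+t\xi$, and define
\[
\Delta_t(x):=|E_{x'}\triangle E_x|-|v(x')-v(x)|\ge0.
\]
From $n=\overline n\circ\pi$ and \eqref{eq:mean normal} we get
$\pi_\#|D_{(\xi,0)}\chi_E|=|D_\xi v|$. Let $0\le\zeta\in C_c(\Om)$. Inequality
\eqref{eq:difference quotient} applies to $\chi_E$ with the weight
$\zeta\circ\pi$, by monotone convergence, and so
\[
\limsup_{t\to0^+}\frac1t\int\zeta\,|E_{x'}\triangle E_x|\,dx
\le\int\zeta\,d|D_\xi v|
=\lim_{t\to0^+}\frac1t\int\zeta\,|v(x')-v(x)|\,dx.
\]
Thus $\Delta_t/t\to0$ in $L^1_{\loc}(\Om)$. On the other hand,
\[
|g(x')-g(x)|\le M|\eta_\delta(x')-\eta_\delta(x)|
+\min\{\eta_\delta(x),\eta_\delta(x')\}\,|f(x')-f(x)|.
\]
The last term vanishes unless $r(x),r(x')>\delta$. So by Lemma \ref{lem:balls},
for a.e.\ $x$ it is at most
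$\tau^{-1}|\rho_\delta(x')-\rho_\delta(x)|+C\Delta_t(x)$. Hence $g$ satisfies
\eqref{eq:BV criterion} with $\mu=\tau^{-1}|D\rho_\delta|+M|D\eta_\delta|$.
Letting $\tau\to1$ gives \eqref{eq:first bound}.

Next we show that $b$ has zero approximate differential a.e.\ on $\Pi$. Taking
truncated coordinate functions as $\psi$ in \eqref{eq:first bound}, we see that
$\Pi$ is covered by countably many sets on each of which $b$ agrees with a
$\BV_{\loc}$ map. Thus $b$ is approximately differentiable a.e.\ on $\Pi$. So is
$r$, with $\nabla v=a\nabla r$. Let $\theta\in C^1_c(\R^k)$, and let
$\overline\theta(x)$ be its mean on the fiber over $x$, in the same sense as for
$\overline n$. Since $n=\overline n\circ\pi$, the left-hand side of
\eqref{eq:pushforward} equals $\overline\theta\,(Dv,a\Le)$. Comparing absolutely
continuous parts, we find that a.e.\ on $\Pi$,
\[
\nabla u_\theta=\overline\theta\,a\nabla r
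=\Big(r^{k-1}\int_{S^{k-1}}\theta(b+r\omega)\,d\omega\Big)\nabla r.
\]
But $u_\theta=\Phi_\theta(r,b)$ a.e.\ on $\Pi$. The chain rule for approximate
differentials and \eqref{eq:gradient of Phi} now give
\[
\sum_{i=1}^k\Big(\int_{S^{k-1}}\theta(b+r\omega)\,\omega_i\,d\omega\Big)\nabla b_i=0
\quad\textrm{a.e.\ on }\Pi,
\]
where $\omega_i$ and $b_i$ denote components. At a.e.\ point this holds
simultaneously for a countable, uniformly dense set of functions $\theta$. The
corresponding vectors $\int\theta(b+r\omega)\,\omega\,d\omega$ span $\R^k$, and
so $\nabla b=0$.

It follows that $\nabla g=0$ a.e.\ on $\{r>2\delta\}$. Together with
\eqref{eq:first bound} and \eqref{eq:rho and eta}, this gives
$|Dg|\le|D^s\rho_\delta|=\sigma$ on $\{r^\wedge>2\delta\}$. By Lemma
\ref{lem:class B}(iii), $f$ is a shift.
\end{proof}

\section{Proof of the rigidity theorem}

In this section we prove Theorem \ref{thm:main intro} and apply it to the
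P\'olya--Szeg\H{o} inequality. It remains to relate shifts to the cost
\eqref{eq:cost}.

The cost is symmetric, and it is a Borel function. Indeed,
$(x,x')\mapsto r_{x,x'}$ is a Borel map into the space of measurable functions
on $(0,1)$ with convergence in measure. On this space the essential infimum is a
Borel function. So is the singular variation, extended by $\infty$ outside
$\BV$, being the infimum over $N\in\N$ of the lower semicontinuous functionals
$u\mapsto\int_0^1(|u'|-N)_+\,dt+|D^su|((0,1))$.

\begin{lemma}\label{lem:segments}
A bounded measurable function $f$ on $\Pi$ is a shift if and only if
\begin{equation}\label{eq:c Lipschitz}
|f(x)-f(x')|\le c(x,x')\quad\textrm{for a.e.\ }(x,x')\in\Pi\times\Pi.
\end{equation}
\end{lemma}
\begin{proof}
We denote by $I$ the open segment between $x$ and $x'$.

Let $f$ be a shift, put $f_j:=f\chi_{A_j}$, and fix a unit vector $\xi$. By
Lemma \ref{lem:parallel}, $|D_\xi f_j|\le|D^s_\xi\rho_{\delta_j}|$ on $U_j$.
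Hence for a.e.\ line $\ell$ parallel to $\xi$ and all $j$, we have
$|D(f_j)_\ell|\le|D^s(\rho_{\delta_j})_\ell|$ on $\ell\cap U_j$. We can also
assume that $r^\wedge$ equals the smaller one-sided limit of $r_\ell$ everywhere
on $\ell\cap\Om$. Suppose that $x,x'\in\ell\cap\Pi$ and $c(x,x')<\infty$. Then
for large $j$ we have $x,x'\in A_j$ and $I\subset U_j$, and
$\rho_{\delta_j}=r-\delta_j$ a.e.\ on $I$. Thus for a.e.\ such pair,
\[
|f(x)-f(x')|\le|D(f_j)_\ell|(I)\le|D^s(\rho_{\delta_j})_\ell|(I)=c(x,x').
\]
Since $\xi$ was arbitrary, \eqref{eq:c Lipschitz} follows by Fubini's theorem.

Conversely, assume \eqref{eq:c Lipschitz} and $|f|\le M$, and let
$g:=\eta_\delta f$. We claim that for a.e.\ pair with $[x,x']\subset\Om$,
denoting by $\ell$ the line through $x$ and $x'$,
\begin{equation}\label{eq:on lines}
|g(x')-g(x)|\le|D^s(\rho_\delta)_\ell|(I)+M|D(\eta_\delta)_\ell|(I).
\end{equation}
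We can assume that $v_\ell$ is locally $\BV$ and that its one-sided limits at
$x$ and $x'$ are $v(x)$ and $v(x')$. If $r\ge\delta$ a.e.\ on $I$, then
$x,x'\in\Pi$ and $c(x,x')=|D^s(\rho_\delta)_\ell|(I)$, so that
\eqref{eq:on lines} follows from \eqref{eq:c Lipschitz}. Otherwise $\eta_\delta$
vanishes on a subset of $I$ of positive length, and then
\[
|g(x')-g(x)|\le M(\eta_\delta(x)+\eta_\delta(x'))\le M|D(\eta_\delta)_\ell|(I).
\]
This proves the claim. Now put $x'=x+t\xi$ and integrate \eqref{eq:on lines}
against $\zeta(x)$, as in \eqref{eq:difference quotient}. For a.e.\ $\xi$ this
can be done for a.e.\ small $t$, and it shows that $g$ satisfies
\eqref{eq:BV criterion} with $\mu=|D^s\rho_\delta|+M|D\eta_\delta|$. By
\eqref{eq:rho and eta} and Lemma \ref{lem:class B}(iii), $f$ is a shift.
\end{proof}

The following theorem contains Theorem \ref{thm:main intro}.

\begin{theorem}\label{thm:main}
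Each of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem
\ref{thm:main intro} holds if and only if every shift is constant.
\end{theorem}
\begin{proof}
For (b), this is Proposition \ref{prop:duality}.

Consider (a). If rigidity fails, Theorem \ref{thm:extremals} gives a map $b$
that is not a.e.\ constant on $\Pi$, and a suitable truncation of one of its
components is a nonconstant shift. Conversely, let $f$ be a nonconstant shift,
and let $b:=fe$ for a unit vector $e\in\R^k$. If $\psi$ is bounded and
$1$-Lipschitz, then $g:=\psi(f\chi_{A_j}e)\in\BV_{\loc}(\R^m)$ agrees with
$\psi\circ b$ on $A_j$, and $|Dg|\le|D(f\chi_{A_j})|$. By \eqref{eq:locality},
$\psi\circ b$ is a shift. Thus \eqref{eq:tube} defines an extremal set that is
not a translate of $F$.

Consider (c). If $f$ is a nonconstant shift, choose $t\in\R$ and $\eps>0$ such
that $A:=\Pi\cap\{f<t\}$ and $B:=\Pi\cap\{f>t+\eps\}$ have positive measure. By
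Lemma \ref{lem:segments}, for every $N$ almost every chain from $A$ to $B$ has
total cost at least $\eps$. So (c) fails.

Finally suppose that (c) fails for some $A$, $B$ and $\eps$. By passing to
subsets, we can assume that $A$ and $B$ are disjoint Borel sets. Let $d_0:=0$ on
$A$ and $d_0:=\infty$ on $\Pi\setminus A$. For $N\ge1$ and $x_N\in\Pi$, let
\[
d_N(x_N):=\operatorname*{ess\,inf}_{(x_0,\ldots,x_{N-1})\in A\times\Pi^{N-1}}
\ \sum_{i=1}^Nc(x_{i-1},x_i).
\]
By Fubini's theorem these functions are measurable, and $d_N\ge\eps$ a.e.\ on
$B$. Moreover, for every $x'\in\Pi$ and $N\ge0$,
\[
d_{N+1}(x')\le d_N(x)+c(x,x')\quad\textrm{for a.e.\ }x\in\Pi,
\]
since otherwise the chains ending at $x'$ with cost less than $d_{N+1}(x')$
would have positive measure. As $c$ is symmetric, the function
$f:=\min\{\eps,\inf_{N\ge0}d_N\}$ satisfies \eqref{eq:c Lipschitz}, and so it is
a shift. It is nonconstant, because $f=0$ on $A$ and $f=\eps$ a.e.\ on $B$.
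\end{proof}

We turn to functions. Let $l\ge0$ and $1<p<\infty$, and let
$u\in W^{1,p}(\R^l\times\R^k)$ be nonnegative and not a.e.\ zero. Its Steiner
rearrangement $u^*$ is obtained by replacing each $u(z,\cdot)$ by its symmetric
decreasing rearrangement on $\R^k$. Take $\Om:=\R^l\times(0,\infty)$, with
points $x=(z,t)$, and define
\begin{equation}\label{eq:distribution function}
v(z,t):=|\{y:\,u(z,y)>t\}|,\qquad E_u:=\{(z,t,y):\,0<t<u(z,y)\}.
\end{equation}
In $\Om\times\R^k$, the measure $D\chi_{E_u}$ is the image of
$(\nabla_zu,-1,\nabla_yu)\chi_{\{u>0\}}\,dz\,dy$ under the graph map, see
\cite[Section 4.1.5]{GMS}. Since $|\{u>t\}|<\infty$ for $t>0$, the set $E_u$ has
finite volume and perimeter in $W\times\R^k$ for all $W\Subset\Om$. So
$v\in\BV_{\loc}(\Om)$, and we modify it on a null set to make it finite and
Borel. Then $E_u$ is a competitor and $F=E_{u^*}$ up to a null set. The passage
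to subgraphs in this problem is taken from \cite{CF,Cap}.

\begin{corollary}\label{cor:PS}
The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item Every nonnegative $w\in W^{1,p}(\R^l\times\R^k)$ with $w^*=u^*$ and
$\Vert\nabla w\Vert_{L^p}=\Vert\nabla u^*\Vert_{L^p}$ is a.e.\ of the form
$w(z,y)=u^*(z,y-y_0)$ for some $y_0\in\R^k$.
\item The function $v$ in \eqref{eq:distribution function} satisfies condition
{\rm(b)}, or equivalently {\rm(c)}, of Theorem \ref{thm:main intro}.
\end{enumerate}
\end{corollary}
\begin{proof}
It suffices to show that the extremal sets are exactly the subgraphs of the
functions $w$ considered in (i). For $(\alpha,\tau,s)\in\R^l\times\R\times\R$,
let
\[
\Theta(\alpha,\tau,s):=(|\alpha|^2+s^2)^{p/2}|\tau|^{1-p}\quad\textrm{if }\tau<0,
\]
and $\Theta:=\infty$ if $\tau\ge0$. On $\{\tau<0\}$ this function is convex and
$1$-homogeneous, and strictly convex except along rays from the origin. For a
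competitor $E$ we have $n=(\nu_z,\nu_t,|\nu_y|)$, and we put
\[
\mathcal I(E):=\int_{\Om\times\R^k}\Theta(n)\,d|D\chi_E|.
\]
By the above description of $D\chi_{E_u}$, we have
$\mathcal I(E_w)=\Vert\nabla w\Vert^p_{L^p}$ for all nonnegative $w\in W^{1,p}$
with $w^*=u^*$.

If $E$ is extremal, then $\lambda_E=\lambda_0$ and $n=\overline n\circ\pi$,
where $\overline n\lambda_0=(Dv,a\Le)$. Hence $\mathcal I(E)=\mathcal I(F)$.
Next let $E$ be any competitor with $\mathcal I(E)<\infty$, so that $\nu_t<0$
holds $|D\chi_E|$-a.e. Write $(Dv,a\Le)=\widehat n\lambda_E$. By
\eqref{eq:mean normal}, $\widehat n$ differs from $\overline n$ only in its last
component, which is nonnegative and not larger. By Jensen's inequality and
homogeneity,
\[
\mathcal I(E)\ge\int_\Om\Theta(\overline n)\,d\lambda_E
\ge\int_\Om\Theta(\widehat n)\,d\lambda_E=\mathcal I(F).
\]
Equality forces $n=\overline n\circ\pi$ and $\overline n=\widehat n$, and then
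$E$ is extremal. Taking $E=E_u$, we also see that $\mathcal I(F)<\infty$. Thus
the extremal sets are the competitors with $\mathcal I(E)=\mathcal I(F)$.

It remains to check that a competitor with $\mathcal I(E)<\infty$ is the
subgraph of a $W^{1,p}$ function; applied to $F$, this also gives
$\mathcal I(F)=\Vert\nabla u^*\Vert_{L^p}^p$. Since $D_t\chi_E\le0$, we have
$E=E_w$ up to a null set, for some $w\ge0$. Then $w^*=u^*$, and so $w\in L^p$.
Let $X\in C^1_c(\R^{l+k};\R^{l+k})$ and $\zeta\in C^1_c((0,\infty))$ with
$0\le\zeta\le1$. By H\"older's inequality,
\begin{align*}
\Big|\int_E\zeta(t)\operatorname{div}X(z,y)\,dz\,dt\,dy\Big|
&\le\int|X|\,|(\nu_z,\nu_y)|\,d|D\chi_E|\\
&\le\mathcal I(E)^{1/p}\Big(\int|X|^{p'}\,d|D_t\chi_E|\Big)^{1/p'}
\le\mathcal I(E)^{1/p}\Vert X\Vert_{L^{p'}}.
\end{align*}
The last step holds because $\chi_E$ has variation at most $1$ on a.e.\
half-line in the $t$-direction. As $\zeta\nearrow1$, the left-hand side tends to
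$|\int w\operatorname{div}X|$. Hence $w\in W^{1,p}$.
\end{proof}

\begin{example}\label{ex:codimension}
Let $\Om=\R^2$ and $Q:=(0,1)^2$. Let $\kappa$ be the Cantor function, $C$ the
middle thirds Cantor set, and $T(s):=\dist(s,\mathbb Z)$. Define
\[
v(x_1,x_2):=x_2^2\big(1+T(\kappa(x_1)/x_2)\big)\quad\textrm{on }Q,
\]
and $v:=0$ elsewhere. In $Q$ this function is continuous and Lipschitz in $x_2$,
uniformly in $x_1$, and $x_2^2\le v\le\frac32x_2^2$. Since $|T'|=1$ a.e., we
have $|D_1v|=x_2\,d\kappa(x_1)\,dx_2$ on $Q$. Thus $v\in\BV(\R^2)$, $U=Q$, and
$\sigma$ is comparable, with constants depending on $k$, to
\[
x_2^{2/k-1}\,d\kappa(x_1)\,dx_2.
\]
If $k\ge2$, a small positive multiple of $\kappa(x_1)$ is therefore a shift, and
rigidity fails.

If $k=1$, let $\varphi:=1/x_2$ on $S:=Q\cap(C\times\R)$ and $\varphi:=\infty$ on
$Q\setminus S$. Then $\int_Q\varphi\,d\sigma<\infty$. Suppose that a cut
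$\Sigma=Q\cap\partial^*G$ satisfies $\int_\Sigma\varphi\,d\Ha<\infty$. Then $G$
has finite perimeter in $Q$, and its perimeter measure is concentrated on $S$.
Almost every vertical line misses $S$, and so $D_2\chi_G=0$ in $Q$. It follows
that $\Sigma$ contains a whole segment $\{s\}\times(0,1)$, on which $\varphi$ is
not integrable. This contradiction shows that (b) holds, and so does rigidity.

Proposition \ref{prop:CCDM} does not apply here, since any set carrying $D^cv$
contains $\Ha$-almost all of the cut $\{s\}\times(0,1)$ for $d\kappa$-a.e.\ $s$.
\end{example}

\begin{remark}
If $m=1$, then $U$ is open and $\Ha$ is the counting measure. If $U$ is
disconnected, the empty set is a cut. If $U$ is an interval, then no cut is
empty and every singleton in $U$ is a cut, so that the only possible weight in
(b) is $\varphi\equiv\infty$. Thus rigidity holds exactly when $U$ is an
interval and $\sigma=0$. This recovers \cite[Theorem 1.30]{CCDM} and the main
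result of \cite{Dom}. In the same way, the case $l=0$ of Corollary \ref{cor:PS}
gives the theorem of Brothers and Ziemer \cite{BZ} for the $p$-energy, together
with its converse due to Cagnetti \cite{Cag}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alb} G. Alberti, \emph{Rank one property for derivatives of functions
with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 239--274.

\bibitem{ADS} L. Ambrosio, S. Di Marino, and G. Savar\'e, \emph{On the duality
between $p$-modulus and probability measures}, J. Eur. Math. Soc. 17 (2015),
1817--1853.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AILP} L. Ambrosio, T. Ikonen, D. Lu\v{c}i\'c, and E. Pasqualetto,
\emph{Metric Sobolev spaces I: equivalence of definitions}, arXiv:2404.11190.

\bibitem{BCF} M. Barchiesi, F. Cagnetti, and N. Fusco, \emph{Stability of the
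Steiner symmetrization of convex sets}, J. Eur. Math. Soc. 15 (2013),
1245--1278.

\bibitem{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of
Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.

\bibitem{Cag} F. Cagnetti, \emph{Necessary and sufficient conditions for
rigidity of P\'olya--Szeg\H{o} inequality under Schwarz symmetrisation}, NoDEA
Nonlinear Differential Equations Appl.

\bibitem{CCDM} F. Cagnetti, M. Colombo, G. De Philippis, and F. Maggi,
\emph{Rigidity of equality cases in Steiner's perimeter inequality}, Anal. PDE 7
(2014), 1535--1593.

\bibitem{Cap} G. M. Capriani, \emph{The Steiner rearrangement in any
codimension}, Calc. Var. Partial Differential Equations 49 (2014), 517--548.

\bibitem{CDLP} M. Carriero, G. Dal Maso, A. Leaci, and E. Pascali,
\emph{Relaxation of the nonparametric Plateau problem with an obstacle}, J.
Math. Pures Appl. 67 (1988), 359--396.

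\bibitem{CCF} M. Chleb\'ik, A. Cianchi, and N. Fusco, \emph{The perimeter
inequality under Steiner symmetrization: cases of equality}, Ann. of Math. 162
(2005), 525--555.

\bibitem{CF} A. Cianchi and N. Fusco, \emph{Steiner symmetric extremals in
P\'olya--Szeg\H{o} type inequalities}, Adv. Math. 203 (2006), 673--728.

\bibitem{Dom} G. Domazakis, \emph{Rigidity for the perimeter inequality under
Schwarz symmetrisation}, arXiv:2306.02166.

\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39
(1953), 42--47.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Fug} B. Fuglede, \emph{Extremal length and functional completion}, Acta
Math. 98 (1957), 171--219.

\bibitem{GMS} M. Giaquinta, G. Modica, and J. Sou\v{c}ek, \emph{Cartesian
currents in the calculus of variations I}, Springer, 1998.

\bibitem{JL} R. Jones and P. Lahti, \emph{Duality of moduli and quasiconformal
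mappings in metric spaces}, arXiv:1905.02873.

\bibitem{L-Leib} P. Lahti, \emph{A sharp Leibniz rule for BV functions in metric
spaces}, arXiv:1811.07713.

\bibitem{L-LSC} P. Lahti, \emph{Quasiopen sets, bounded variation and lower
semicontinuity in metric spaces}, arXiv:1703.04675.

\bibitem{P1} M. Perugini, \emph{Perimeter inequality under circular and Steiner
symmetrisation: geometric characterisation of extremals}, Nonlinear Anal. 240
(2024), arXiv:2311.17818.

\bibitem{P2} M. Perugini, \emph{Minimally singular functions and the rigidity
problem for Steiner's perimeter inequality}, arXiv:2411.17633.

\end{thebibliography}

\end{document}
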